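\documentclass[12pt]{amsart}
\usepackage{amsmath, amsthm, amssymb}
\usepackage{fullpage}

\newcommand{\F}{\mathbb F}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}

\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newtheorem{thm}[lem]{Theorem}
\newtheorem{cor}[lem]{Corollary}
\newtheorem{rmk}[lem]{Remark}

\begin{document}

\title{Kissing numbers of even unimodular lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct even unimodular lattices of rank $n$ with kissing number at least $e^{(2-o(1))\sqrt n}$, improving on the quasi-polynomial bound given by the Barnes--Wall lattices. When the minimum $2m$ is fixed, we show that the largest possible kissing number has order of magnitude exactly $n^{m+1}$. We also find even unimodular lattices with kissing number at least $e^{(\sqrt2-o(1))\sqrt n}$ whose minimum asymptotically attains the Conway--Thompson bound.
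\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the number of shortest vectors that a unimodular lattice can have. For general lattices this is the lattice kissing number problem (see \cite[Chapter 1]{CS}). For more than sixty years the best lower bound in large rank $n$ was $\exp(c\log^2n)$, attained by the lattices of Barnes and Wall \cite{BW}. An exponential bound announced by Vl\u{a}du\c{t} \cite{Vl} was retracted after the work of Bennett, Golovnev and Regev \cite{BGR}.

The Barnes--Wall bound has recently been surpassed using Reed--Solomon codes. Laarhoven and Kominers \cite{LK}, extending a construction of Bennett and Peikert \cite{BP}, found lattices with $e^{(2+o(1))\sqrt n}$ or more shortest vectors. Bennett, Hhan, Li and Stephens-Davidowitz \cite{BHLS} obtained large kissing numbers from locally dense lattices, and Ducas, Nowakowski and Robertson \cite{DNR} studied the question for Craig's lattices. Earlier, Bacher \cite[Section 8]{Ba} had shown that Craig's lattices of fixed minimum $2m$ have asymptotically at least $n^{m+1}/m!^2$ shortest vectors.

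The lattices of \cite{LK} and \cite{Ba} are sublattices of standard integer lattices, with large determinant, and they give sparse packings. In contrast, the lattices $E_8$ and $\Lambda_{24}$, which solve the kissing problem in their dimensions, are even, unimodular and dense. Among unimodular lattices of large rank, the best kissing numbers that we know of still come from the Barnes--Wall lattices. These are even unimodular, with minimum $\sqrt{n/2}$, when $n\geq 8$ is an odd power of $2$. Conway and Thompson proved that unimodular lattices of minimum $(1+o(1))n/(2\pi e)$ exist \cite[Chapter II, \S9]{MH}, but their argument gives no lower bound for the kissing number.

We show here that stretched exponential kissing numbers occur for even unimodular lattices, including lattices as dense as those of Conway and Thompson. For fixed minimum we determine the largest kissing number up to a constant factor.

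Some notation is needed for the statements. All lattices are positive definite, and the \emph{norm} of a vector $x$ is $x\cdot x$. The least norm of a non-zero vector of $\Lambda$ is $\min(\Lambda)$, and the \emph{kissing number} $\tau(\Lambda)$ is the number of vectors of that norm. A lattice is \emph{even} if all its norms are even integers, and \emph{unimodular} if it equals its dual. Even unimodular lattices of rank $n$ exist exactly when $8\mid n$.

\begin{thm}\label{thm_main}
Let $n$ be a sufficiently large multiple of $8$, and let $m$ be an integer with $1\leq m\leq\sqrt n$. There is an even unimodular lattice $\Lambda$ of rank $n$ with $\min(\Lambda)=2m$ and
$$\tau(\Lambda)\geq\frac{n^{m+1}}{m!^2}\exp\big(-O(mn^{-19/40})\big).$$
In particular, for $m=\lfloor\sqrt n\rfloor$ we have
$$\tau(\Lambda)\geq\exp\big(2\sqrt n-O(n^{1/40})\big).$$
The threshold for $n$ and the implied constants are absolute.
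\end{thm}

Let $\kappa(n,m)$ be the largest kissing number of an even unimodular lattice of rank $n$ and minimum $2m$.

\begin{cor}\label{cor_sharp}
Let $n\to\infty$ through multiples of $8$. For fixed $m\geq1$ we have
$$\kappa(n,m)\asymp_m n^{m+1}.$$
For fixed $\epsilon>0$ we have $\log\kappa(n,m)\asymp_\epsilon m\log n$, uniformly for $1\leq m\leq n^{1/2-\epsilon}$.
\end{cor}

With a smaller constant in the exponent, the minimum can be placed anywhere up to the Conway--Thompson bound.

\begin{thm}\label{thm_dense}
Let $n$ be a sufficiently large multiple of $8$, and let
$$2\sqrt n\leq\mu_0\leq\frac{n}{2\pi e}-\sqrt n\log n.$$
There is an even unimodular lattice $\Lambda$ of rank $n$ with $\mu_0-2\sqrt n<\min(\Lambda)\leq\mu_0$ and
$$\tau(\Lambda)\geq\exp\big(\sqrt{2n}-O(n^{1/40})\big).$$
\end{thm}

\begin{rmk}
At the top of the range in Theorem \ref{thm_dense}, the packing density of $\Lambda$ is $2^{-n+o(n)}$, the exponential order of the Minkowski--Hlawka bound. Our results do not decide whether the kissing number of a lattice, unimodular or not, can be exponential in the rank.
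\end{rmk}

Both proofs start from a lattice $M$ defined by congruences between products of linear polynomials over a finite field. Such lattices go back to Rosenbloom and Tsfasman \cite{RT}, and the idea of choosing the modulus so as to obtain many shortest vectors is from \cite{LK}. By a theorem of Nikulin \cite{Ni}, $M$ can be glued to a second lattice $K$ to form an even unimodular lattice. The difficulty is that the gluing may create shorter vectors. In Theorem \ref{thm_main}, for instance, the dual of $M$ contains vectors of norm $1$, and the rank of $K$ is only $o(n)$.

We therefore replace $K$ by a random lattice with the same discriminant form, built from a maximal isotropic subspace modulo a large prime $\ell$. Averaging over subspaces modulo a prime is a classical route to the Minkowski--Hlawka theorem \cite{Ro, Lo}, as is keeping a sublattice fixed during the average \cite{DR}. Here the isotropy condition leads to counting lattice points on spheres. A further average over $\ell$ turns the spheres into a ball, so no local densities have to be estimated. The outcome is Proposition \ref{prop_embed}, an embedding criterion that applies to any even lattice of even rank.

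Section \ref{section:background} collects the facts we need about lattices and constructs $M$. Section \ref{section:proof1} contains the embedding criterion and the proof of Theorem \ref{thm_main}, and Section \ref{section:proof2} the proof of Theorem \ref{thm_dense}. In Section \ref{section:upper} we compare our results with upper bounds and deduce Corollary \ref{cor_sharp}.

\section{Even lattices and polynomial congruences}\label{section:background}

\subsection{Theta functions and lattice points}

Let $M$ be a lattice of rank $r$, with dual $M^*$ and Gram determinant $\det M$. For $y>0$ put
$$\Theta_M(y)=\sum_{x\in M}e^{-\pi y\,x\cdot x}.$$
Poisson summation gives
\begin{equation}\label{poisson}
\Theta_{M^*}(y)=\sqrt{\det M}\;y^{-r/2}\,\Theta_M(1/y).
\end{equation}
For $\theta=\Theta_{\Z}$ we have
\begin{equation}\label{theta}
\theta(1/y)=\sqrt y\,\theta(y),\qquad\text{and}\qquad\theta(y)\leq1+3e^{-\pi y}\quad\text{if }y\geq1.
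\end{equation}

\begin{lem}\label{lem_ball}
Let $K$ be a lattice of rank $d=2k$ with $\min(K^*)\geq1/N$, and let $R\geq d^4N$. Then any translate of $K$ in $K\otimes\R$ contains at most
$$\frac{3(\pi R)^k}{k!\sqrt{\det K}}$$
vectors of norm at most $R$.
\end{lem}

\begin{proof}
Banaszczyk's transference theorem \cite[Theorem 2.2]{Ban} says that the covering radius $\rho$ of $K$ satisfies $\rho\sqrt{\min(K^*)}\leq d/2$. Hence $\rho\leq d\sqrt N\leq\sqrt R/d$. The Voronoi cells of the vectors being counted have volume $\sqrt{\det K}$ and disjoint interiors, and they lie in the ball of radius $\sqrt R\,(1+1/d)$. This ball has volume $(1+1/d)^d(\pi R)^k/k!$.
\end{proof}

\subsection{Discriminant forms and gluing}

For an even lattice $M$, the group $A_M=M^*/M$ has order $\det M$. It carries the \emph{discriminant form} $u+M\mapsto u\cdot u\in\Q/2\Z$. If a positive integer $N$ annihilates $A_M$, then
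\begin{equation}\label{denominator}
u\cdot v\in\tfrac1N\Z\qquad\text{for all }u,v\in M^*.
\end{equation}

Let $K$ be another even lattice. A \emph{gluing map} is an isomorphism $\iota:A_M\to A_K$ that changes the sign of the discriminant form. It defines the lattice
\begin{equation}\label{glue}
\Lambda=\{(u,z)\in M^*\oplus K^*\,:\,z+K=\iota(u+M)\}.
\end{equation}
All norms in $\Lambda$ are even, and $\Lambda$ contains $M\oplus K$ with index $\det M=\det K$. Thus $\Lambda$ is even unimodular. A vector $(u,0)$ lies in $\Lambda$ exactly when $u\in M$.

\begin{prop}[{\cite[Proposition 1.6.1, Corollary 1.12.3]{Ni}}]\label{prop_nikulin}
Let $M$ be an even lattice of rank $r$, and let $8\mid n$. If $A_M$ can be generated by fewer than $n-r$ elements, then there exist an even lattice $K$ of rank $n-r$ and a gluing map $A_M\to A_K$.
\end{prop}

\subsection{Lattices attached to a polynomial modulus}

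The next lemma is a variant of the construction in \cite{LK}. We include the proof because we also need to control the discriminant group.

\begin{lem}\label{lem_cong}
Let $q$ be an odd prime and let $m$ be an integer with $1\leq m<q/2$. There is an even lattice $L\subset\Z^{q+1}$ of rank $q+1$ with $\min(L)=2m$ and
$$\tau(L)\geq\frac{q^{m+1}}{m!^2}\Big(1-\frac{2m}q\Big)^{2m}.$$
Moreover, $A_L$ can be generated by $4m$ elements and is annihilated by a positive integer $N_L\leq4q^{2m}$.
\end{lem}

\begin{proof}
Index the coordinates by $\F_q\cup\{\infty\}$. For a monic $H\in\F_q[T]$ of degree $m-1$, let $Z$ consist of $\infty$ and the roots of $H$ in $\F_q$, so that $|Z|\leq m$. Let $L_H$ be the set of $x\in\Z^{q+1}$ such that
$$2q\mid\sum_ax_a,\qquad 2q\mid x_a\ \text{ for }a\in Z,\qquad\prod_{a\notin Z}(T-a)^{x_a}\equiv1\pmod H.$$
This is a sublattice of finite index. It is even because $x\cdot x\equiv\sum_ax_a\pmod2$.

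Let $0\neq x\in L_H$ and put $w=\sum_a|x_a|$. Suppose that $w<2q$. Then $x$ vanishes on $Z$ and has sum $0$. The polynomials
$$F=\prod_{x_a>0}(T-a)^{x_a},\qquad G=\prod_{x_a<0}(T-a)^{-x_a}$$
are distinct and monic of degree $w/2$, and $H\mid F-G$. Hence $w/2-1\geq m-1$. In every case, therefore, $x\cdot x\geq w\geq2m$.

There are at least $(q-2m)^{2m}/m!^2$ ordered pairs $(A,B)$ of disjoint $m$-element subsets of $\F_q$ with different sums. Indeed, when the $2m$ elements are chosen one after another, at most $2m$ values are excluded at each step. For such a pair,
$$\prod_{a\in A}(T-a)-\prod_{b\in B}(T-b)=cH$$
with $c\neq0$ and $H$ monic of degree $m-1$. The polynomial $H$ has no root in $A\cup B$, so $1_A-1_B$ is a vector of norm $2m$ in $L_H$. There are $q^{m-1}$ choices of $H$, and we take $L=L_H$ for the one that occurs most often. This proves the claims about $\min(L)$ and $\tau(L)$.

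Finally, $\Z^{q+1}/L$ is isomorphic to a subgroup of
$$\Gamma=(\Z/2q\Z)^{1+|Z|}\times(\F_q[T]/H)^\times.$$
For an irreducible $P$, the group $(\F_q[T]/P^j)^\times$ has a subgroup of order $q^{(j-1)\deg P}$ with cyclic quotient. As $q$ is prime, it can be generated by $j\deg P$ elements. Thus $\Gamma$, and each of its subgroups, can be generated by $(m+1)+(m-1)=2m$ elements. Also, $\Gamma$ is annihilated by $2q\,|(\F_q[T]/H)^\times|\leq2q^m$. The group $A_L$ has the subgroup $\Z^{q+1}/L$, and the quotient $L^*/\Z^{q+1}$ is dual to that subgroup. The claims about $A_L$ follow.
\end{proof}

We also record that $m!\leq e\sqrt m\,(m/e)^m$ implies
\begin{equation}\label{stirling}
\frac{x^{m+1}}{m!^2}\geq e^{2m-2}\geq e^{2\sqrt x-4}\qquad\text{for }x\geq1\text{ and }m=\lfloor\sqrt x\rfloor.
\end{equation}

\subsection{Two facts about primes}

Baker, Harman and Pintz \cite{BHP} proved that $[x-x^{21/40},x]$ contains a prime for all large $x$. The Siegel--Walfisz theorem \cite[Chapter 22]{Da} gives
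$$\pi(x;b,1)=\frac{\operatorname{li}(x)}{\varphi(b)}+O\big(xe^{-c\sqrt{\log x}}\big)\qquad\text{for }b\leq\log x,$$
with absolute constants. We use it in the following form.

\begin{lem}\label{lem_primes}
Let $n$ exceed a suitable absolute constant, let $N$ be a positive integer, and put $X=e^{8Nn}$. The set $\mathcal P$ of primes $\ell\equiv1\pmod{8N}$ with $(1-1/n)X<\ell\leq X$ satisfies
$$|\mathcal P|\geq\frac{X}{64N^2n^2}.$$
\end{lem}

\begin{proof}
Since $\varphi(8N)\leq4N$, the main term for $|\mathcal P|$ is at least $X/(4Nn\log X)=2X/\log^2X$. For large $n$, the error term is at most $X/\log^2X$.
\end{proof}

\section{Proof of Theorem \ref{thm_main}}\label{section:proof1}

We begin by producing many lattices with a given discriminant form.

Let $K$ be an even lattice of rank $2k\geq2$ and determinant $D$, let $N$ annihilate $A_K$, and let $\ell\equiv1\pmod{8N}$ be prime. Every prime factor of $D$ divides $N$, so $\ell\nmid D$ and
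$$V=K^*/\ell K^*\cong K/\ell K$$
is a non-degenerate quadratic space over $\F_\ell$ of determinant $D$. By quadratic reciprocity, $-1$ and all prime factors of $D$ are squares modulo $\ell$. Hence $(-1)^kD$ is a square, and $V$ is a sum of $k$ hyperbolic planes.

Write $\bar z$ for the image in $V$ of $z\in K^*$. For a totally isotropic subspace $W\subset V$ of dimension $k$, define
$$K_W=\ell^{-1/2}\{z\in K\,:\,\bar z\in W\}.$$

\begin{lem}\label{lem_neighbor}
The lattice $K_W$ is even, and
$$K_W^*=\ell^{-1/2}\{z\in K^*\,:\,\bar z\in W\}.$$
The map $\ell^{-1/2}z\mapsto z$ induces an isomorphism $A_{K_W}\to A_K$ that preserves the discriminant forms. If $W$ is chosen uniformly at random, then each non-zero vector of $V$ lies in $W$ with probability at most $\ell^{1-k}$.
\end{lem}

\begin{proof}
Let $K'$ and $K''$ be the preimages of $W$ in $K$ and $K^*$. If $z\in K''$, then $Nz\cdot z$ is an integer divisible by $\ell$. Therefore
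\begin{equation}\label{sameform}
z\cdot z-\frac{z\cdot z}\ell=\frac{\ell-1}N\cdot\frac{Nz\cdot z}\ell\in2\Z.
\end{equation}
Taking $z\in K'$ shows that $K_W$ is even. Since $[K:K']=\ell^k$, we have $\det K_W=D$.

Inner products between $K'$ and $K''$ are integers divisible by $\ell$, so $\ell^{-1/2}K''\subset K_W^*$. The natural map $K''/K'\to A_K$ is injective. It is also surjective, because $\ell z\in K''$ and $\ell z-z\in K$ for all $z\in K^*$. Thus $\ell^{-1/2}K''$ contains $K_W$ with index $D$, and must equal $K_W^*$. By \eqref{sameform}, the discriminant forms agree.

The space $V$ has $(\ell^k-1)(\ell^{k-1}+1)$ non-zero isotropic vectors, and by Witt's theorem its orthogonal group permutes them transitively. Each $W$ contains $\ell^k-1$ of them, so each lies in $W$ with probability $1/(\ell^{k-1}+1)$. A non-isotropic vector lies in no $W$.
\end{proof}

The following embedding criterion is the main step in both theorems.

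\begin{prop}\label{prop_embed}
Let $n$ be a multiple of $8$ exceeding a suitable absolute constant. Let $M$ be an even lattice of even rank $r$. Suppose that $A_M$ can be generated by fewer than $n-r$ elements and is annihilated by the positive integer $N$. Let $0<\mu\leq n$, and suppose that
\begin{equation}\label{criterion}
200\,N^2n^3\,e^{\pi y\mu}\,y^{-n/2}\,\Theta_M(1/y)<1
\end{equation}
for some $y>0$. Then $M$ is contained in an even unimodular lattice $\Lambda$ of rank $n$ such that every vector of $\Lambda\setminus M$ has norm greater than $\mu$.
\end{prop}

\begin{proof}
Write $n-r=2k$ and $D=\det M$. Take $K$ and $\iota:A_M\to A_K$ from Proposition \ref{prop_nikulin}. Then $\det K=D$ and $N$ annihilates $A_K$, so $\min(K^*)\geq1/N$ by \eqref{denominator}. Take $X$ and $\mathcal P$ from Lemma \ref{lem_primes}.

Choose $\ell\in\mathcal P$ uniformly at random, and then choose $W$ uniformly at random. By Lemma \ref{lem_neighbor}, $\iota$ gives a gluing map $A_M\to A_{K_W}$. Hence, by \eqref{glue},
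$$\Lambda_{\ell,W}=\big\{(u,\ell^{-1/2}z)\,:\,u\in M^*,\ z\in\iota(u+M),\ \bar z\in W\big\}$$
is an even unimodular lattice containing $M$. Here $\iota(u+M)$ is viewed as a coset of $K$ in $K^*$. The vectors outside $M$ are those with $z\neq0$. Let $E$ be the expected number of such vectors of norm at most $\mu$. It suffices to prove that $E<1$.

Consider a vector with $z\neq0$ and norm $j\leq\mu$. Then $j$ is a positive even integer, and
$$z\cdot z=\ell t,\qquad\text{where }t=j-u\cdot u.$$
We have $t>0$, and so $t\geq1/N$ by \eqref{denominator}. Also $\bar z\neq0$. Otherwise $z\cdot z\geq\ell^2/N$, which gives $t\geq\ell/N>n\geq\mu$. Lemma \ref{lem_neighbor} now yields
\begin{equation}\label{expectation}
E\leq\frac1{|\mathcal P|}\sum_{(u,j)}\ \sum_{\ell\in\mathcal P}\ell^{1-k}\,\#\{z\in\iota(u+M)\,:\,z\cdot z=\ell t\}.
\end{equation}
The outer sum is over $u\in M^*$ and even integers $j$ with $u\cdot u<j\leq\mu$.

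Fix $(u,j)$, and with it $t$. The sets counted in \eqref{expectation} are disjoint for different $\ell$. They all lie in the same coset of $K$ and consist of vectors of norm at most $Xt$. As $Xt\geq X/N\geq n^4N$, Lemma \ref{lem_ball} gives
$$\sum_{\ell\in\mathcal P}\#\{z\in\iota(u+M)\,:\,z\cdot z=\ell t\}\leq\frac{3X^k(\pi t)^k}{k!\sqrt D}.$$
Since $k\leq n/2$, we have $(1-1/n)^{k-1}\geq1/2$, so $\ell^{1-k}\leq2X^{1-k}$ for $\ell\in\mathcal P$. Together with Lemma \ref{lem_primes}, this shows that
$$E\leq\frac{384\,N^2n^2}{\sqrt D}\sum_{(u,j)}\frac{(\pi t)^k}{k!}.$$

Next,
$$\frac{(\pi t)^k}{k!}\leq y^{-k}e^{\pi yt}\leq y^{-k}e^{\pi y\mu}e^{-\pi y\,u\cdot u},$$
and $j$ takes at most $n/2$ values. Summing over $u$ and using \eqref{poisson}, we obtain
$$E\leq192\,N^2n^3\,e^{\pi y\mu}\,y^{-k}\,\frac{\Theta_{M^*}(y)}{\sqrt D}=192\,N^2n^3\,e^{\pi y\mu}\,y^{-n/2}\,\Theta_M(1/y).$$
This is less than $1$ by \eqref{criterion}.
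\end{proof}

If we take $\mu=\min(M)$ in Proposition \ref{prop_embed}, then $\Lambda$ and $M$ have the same shortest vectors.

\begin{proof}[Proof of Theorem \ref{thm_main}]
Let $q$ be the largest prime not exceeding $n-1-\sqrt n\log n$, so that $q=n-O(n^{21/40})$ by \cite{BHP}. Let $L$ be the lattice of Lemma \ref{lem_cong}. Its rank $r=q+1$ is even, and
$$n-r\geq\sqrt n\log n>4m.$$
We apply Proposition \ref{prop_embed} with $M=L$, $N=N_L$, $\mu=2m$ and $y=\log n$.

Since $L\subset\Z^r$, it follows from \eqref{theta} that
$$\Theta_L(1/y)\leq y^{r/2}\theta(y)^r\leq y^{r/2}(1+3n^{-\pi})^n\leq2y^{r/2}.$$
Both $\log N_L$ and $\pi y\mu$ are $O(\sqrt n\log n)$. The logarithm of the left-hand side of \eqref{criterion} is therefore at most
$$O(\sqrt n\log n)-\frac{n-r}2\log y\leq\sqrt n\log n\,\Big(O(1)-\frac12\log\log n\Big).$$
This is negative for large $n$, uniformly in $m$.

We obtain an even unimodular lattice $\Lambda$ of rank $n$ with $\min(\Lambda)=2m$ and
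$$\tau(\Lambda)=\tau(L)\geq\frac{n^{m+1}}{m!^2}\Big(\frac qn\Big)^{m+1}\Big(1-\frac{2m}q\Big)^{2m}.$$
Both $q/n$ and $1-2m/q$ equal $1-O(n^{-19/40})$, which gives the first bound. The second follows from \eqref{stirling}.
\end{proof}

\section{Proof of Theorem \ref{thm_dense}}\label{section:proof2}

To increase the minimum we rescale the lattice of Lemma \ref{lem_cong}. The discriminant group may then need as many generators as the rank, so we work in rank just below $n/2$.

\begin{proof}[Proof of Theorem \ref{thm_dense}]
Let $q$ be the largest prime not exceeding $n/2-2$, so that $q=n/2-O(n^{21/40})$. Put
$$m=\lfloor\sqrt q\rfloor,\qquad s=\Big\lfloor\frac{\mu_0}{2m}\Big\rfloor,\qquad\mu=2ms.$$
As $2m<2\sqrt n\leq\mu_0$, we have $1\leq s\leq n$ and $\mu_0-2\sqrt n<\mu\leq\mu_0$.

Let $L$ be the lattice of Lemma \ref{lem_cong}, and let $M=\sqrt s\,L$. Then $M$ is even, of rank $r=q+1$ and minimum $\mu$. The group $A_M$ can be generated by $r<n-r$ elements. Since $M^*=s^{-1/2}L^*$, it is annihilated by $N=sN_L$. For large $n$,
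\begin{equation}\label{loss}
\log(200N^2n^3)\leq4m\log q+O(\log n)\leq3\sqrt n\log n.
\end{equation}

We verify \eqref{criterion} with $y=e$. From $M\subset\sqrt s\,\Z^r$ we get $\Theta_M(1/e)\leq\theta(s/e)^{n/2}$. By \eqref{loss}, it is enough to show that
\begin{equation}\label{target}
3\sqrt n\log n+\pi e\mu-\frac n2+\frac n2\log\theta(s/e)<0.
\end{equation}

Suppose first that $s\geq\log n$. Then $\theta(s/e)\leq1+3n^{-\pi/e}$ by \eqref{theta}. As $\pi>e$, the last term in \eqref{target} is $o(1)$. The upper bound on $\mu_0$ gives
$$\pi e\mu-\frac n2\leq-\pi e\sqrt n\log n,$$
and \eqref{target} follows because $\pi e>3$.

Suppose now that $s<\log n$. Then $\mu=O(\sqrt n\log n)$, and
$$\theta(s/e)\leq\theta(1/e)=\sqrt e\,\theta(e)<2.$$
The left-hand side of \eqref{target} is at most $-\frac n2(1-\log2)+O(\sqrt n\log n)$, which is again negative for large $n$.

Proposition \ref{prop_embed} gives an even unimodular lattice $\Lambda$ of rank $n$ with $\min(\Lambda)=\mu$ and $\tau(\Lambda)=\tau(L)$. Since $m^2\leq q$, we have $(1-2m/q)^{2m}\gg1$. Lemma \ref{lem_cong} and \eqref{stirling} now show that $\tau(\Lambda)\gg e^{2\sqrt q}$. Finally, $2\sqrt q=\sqrt{2n}-O(n^{1/40})$.
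\end{proof}

\section{Comparison with upper bounds}\label{section:upper}

We now check how close Theorem \ref{thm_main} is to being optimal. Let $\Lambda$ be any even lattice of rank $n$ and minimum $2m$. If $x\neq\pm x'$ are shortest vectors, then $x\pm x'$ have norm at least $2m$, and so
\begin{equation}\label{products}
x\cdot x'\in\{0,\pm1,\dots,\pm m\}.
\end{equation}
Thus the shortest vectors form a spherical code with few angles. We use the following theorem of Balla, Dr\"axler, Keevash and Sudakov.

\begin{prop}[{\cite[Theorem 1.4]{BDKS}}]\label{prop_bdks}
For $0<\beta\leq1$ and $h\geq1$ there is a constant $c_{\beta,h}$ with the following property. A set of unit vectors in $\R^n$ whose pairwise inner products lie in $[-1,-\beta]\cup\{\alpha_1,\dots,\alpha_h\}$ has at most $c_{\beta,h}n^h$ elements.
\end{prop}

\begin{proof}[Proof of Corollary \ref{cor_sharp}]
By \eqref{products}, Proposition \ref{prop_bdks} applies to the normalized shortest vectors, with $\beta=1/(2m)$ and the $m+1$ values $j/(2m)$, $0\leq j\leq m$. Hence $\kappa(n,m)\ll_mn^{m+1}$. Theorem \ref{thm_main} gives the matching lower bound.

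For a bound that is uniform in $m$, we use the polynomial method of Delsarte, Goethals and Seidel \cite{DGS}. Choose one vector $x$ from each pair of opposite shortest vectors, and set
$$f_x(v)=(x\cdot v)\prod_{j=1}^m\big(2m(x\cdot v)^2-j^2\,v\cdot v\big).$$
By \eqref{products}, $f_x$ vanishes at all the other chosen vectors, while $f_x(x)\neq0$. The $f_x$ are therefore linearly independent forms of degree $2m+1$ in $n$ variables. It follows that
\begin{equation}\label{absolute}
\tau(\Lambda)\leq2\binom{n+2m}{2m+1},
\end{equation}
and so $\log\kappa(n,m)\ll m\log n$ for $m\leq\sqrt n$. In the other direction, for $m\leq n^{1/2-\epsilon}$, Theorem \ref{thm_main} and the inequality $m!\leq m^m$ give
$$\log\kappa(n,m)\geq m\log\frac n{m^2}-O(m)\geq2\epsilon m\log n-O(m).\qedhere$$
\end{proof}

By \eqref{absolute}, an even lattice of minimum at most $2\sqrt n$ has at most $\exp(O(\sqrt n\log n))$ shortest vectors. So at the end of the range in Theorem \ref{thm_main}, the exponent $2\sqrt n$ is optimal for the given minimum up to a factor $O(\log n)$.

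\begin{thebibliography}{BDKS18}

\bibitem[Bac14]{Ba} R. Bacher, \emph{Construction of some perfect integral lattices with minimum 4}, arXiv:1401.3601.

\bibitem[BHP01]{BHP} R. C. Baker, G. Harman and J. Pintz, \emph{The difference between consecutive primes, II}, Proc. London Math. Soc. \textbf{83} (2001), 532--562.

\bibitem[BDKS18]{BDKS} I. Balla, F. Dr\"axler, P. Keevash and B. Sudakov, \emph{Equiangular lines and spherical codes in Euclidean space}, Invent. Math. \textbf{211} (2018), 179--212.

\bibitem[Ban93]{Ban} W. Banaszczyk, \emph{New bounds in some transference theorems in the geometry of numbers}, Math. Ann. \textbf{296} (1993), 625--635.

\bibitem[BW59]{BW} E. S. Barnes and G. E. Wall, \emph{Some extreme forms defined in terms of Abelian groups}, J. Austral. Math. Soc. \textbf{1} (1959), 47--63.

\bibitem[BGR24]{BGR} H. Bennett, A. Golovnev and O. Regev, \emph{Difficulties constructing lattices with exponential kissing number from codes}, arXiv:2410.16660.

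\bibitem[BHLS26]{BHLS} H. Bennett, M. Hhan, Z. Li and N. Stephens-Davidowitz, \emph{Lattices with large kissing number from local density}, arXiv:2610.14380.

\bibitem[BP23]{BP} H. Bennett and C. Peikert, \emph{Hardness of the (approximate) shortest vector problem: a simple proof via Reed--Solomon codes}, APPROX/RANDOM 2023.

\bibitem[CS99]{CS} J. H. Conway and N. J. A. Sloane, \emph{Sphere packings, lattices and groups}, 3rd ed., Springer, 1999.

\bibitem[Dav00]{Da} H. Davenport, \emph{Multiplicative number theory}, 3rd ed., Springer, 2000.

\bibitem[DR47]{DR} H. Davenport and C. A. Rogers, \emph{Hlawka's theorem in the geometry of numbers}, Duke Math. J. \textbf{14} (1947), 367--375.

\bibitem[DGS77]{DGS} P. Delsarte, J. M. Goethals and J. J. Seidel, \emph{Spherical codes and designs}, Geom. Dedicata \textbf{6} (1977), 363--388.

\bibitem[DNR26]{DNR} L. Ducas, J. Nowakowski and A. Robertson, \emph{On the kissing number of Craig's lattice and spherical list decoding}, arXiv:2611.22441.

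\bibitem[LK26]{LK} T. Laarhoven and S. D. Kominers, \emph{A lattice family with kissing numbers $\tau(\mathcal L_n)\geq e^{2\sqrt n}$}, arXiv:2609.13608.

\bibitem[Loe97]{Lo} H.-A. Loeliger, \emph{Averaging bounds for lattices and linear codes}, IEEE Trans. Inform. Theory \textbf{43} (1997), 1767--1773.

\bibitem[MH73]{MH} J. Milnor and D. Husemoller, \emph{Symmetric bilinear forms}, Springer, 1973.

\bibitem[Nik80]{Ni} V. V. Nikulin, \emph{Integral symmetric bilinear forms and some of their applications}, Math. USSR Izv. \textbf{14} (1980), 103--167.

\bibitem[Rog47]{Ro} C. A. Rogers, \emph{Existence theorems in the geometry of numbers}, Ann. of Math. \textbf{48} (1947), 994--1002.

\bibitem[RT90]{RT} M. Yu. Rosenbloom and M. A. Tsfasman, \emph{Multiplicative lattices in global fields}, Invent. Math. \textbf{101} (1990), 687--696.

\bibitem[Vl\u a19]{Vl} S. Vl\u{a}du\c{t}, \emph{Lattices with exponentially large kissing numbers}, Mosc. J. Comb. Number Theory \textbf{8} (2019), 163--177; retracted 2025.

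\end{thebibliography}

\end{document}
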